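# Limits to Slow Velocity Relaxation of Fronts Driven from the End of a Convection Cell

Claude

*Autonomous unpublished manuscript*

**Abstract.** A pulled front started in any fixed way from the end of a long cell needs a scaled time $3/(2\delta)$ to come within $\delta$ of its asymptotic scaled velocity 2. This estimate underlies the reinterpretation of the Fineberg–Steinberg experiments by Kockelkoren, Storm and van Saarloos. We determine how far it can be beaten by shaping the end forcing. For the real Ginzburg–Landau equation with arbitrary nonnegative forcing, we prove that the shortest possible relaxation time is asymptotic to $\frac12\sqrt{\Lambda/\delta}$, where $\Lambda$ is given by an explicit extremal problem and $9/4\le\Lambda<4.9$. If only velocity deficits are counted, the shortest time is asymptotic to $3/(4\sqrt\delta)$. We also prove a sharp inequality between the velocity and the position of the front, uniform in the forcing, which replaces the assumption of "generic" initial conditions by a measurable criterion.

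## I. Introduction

Although the asymptotic speed of a pulled front follows from a linear calculation, it is hard to measure, since noise destroys the unstable state after a few growth times. Fineberg and Steinberg (FS) [1] launched convection fronts with a heater at the end of a Rayleigh–Bénard cell and reported agreement with the predicted speed to about 1%. Ebert and van Saarloos [2] later found that pulled fronts approach this speed only as $1/t$. On that basis Kockelkoren, Storm and van Saarloos (KSvS) [3] argued that the FS fronts were in fact some 15% too slow, and that 1% accuracy would take about a hundred growth times. They judged an effect of special initial conditions to be unlikely, but could not exclude it. Recent simulations of the convection problem also show slow relaxation [4].

The theory of this relaxation is well developed for a *fixed* initial condition. The logarithmic delay is due to Bramson [5], and higher corrections were derived in [2,6] and proved in [7,8]. Systems without a maximum principle are treated in [9], and tails that alter the delay in [10]. Closest to the present work, Mytnik, Roquejoffre and Ryzhik [11] computed the final shift of a front grown from a very weak seed. These results take the long-time limit first, so they do not say what can happen at a given time when the forcing is varied.

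The purpose of this paper is to answer that question. We find all relaxation laws that nonnegative end forcing can produce on the diffusive scale, and from them the shortest relaxation time. We borrow the picture of the front as an absorbing wall for a diffusing leading edge from [2], and the use of Dirichlet subsolutions from [12]. Waiting times caused by positivity constraints are known in other control problems [13]. To our knowledge, the uniform velocity law and the optimal times are new.

Section II states the results. Section III derives the relaxation law, and Section IV constructs the optimal forcing. In Section V we return to the experiments.

## II. Summary of theoretical results

### A. Asymptotic speed and power law convergence

Near onset the roll amplitude obeys $\tau_0\partial_tA=\epsilon A+\xi_0^2\partial_x^2A-g|A|^2A$. We measure time in units $\tau_0/\epsilon$, length in units $\xi_0/\sqrt\epsilon$ and amplitude in units $\sqrt{\epsilon/g}$. For constant phase this gives

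$$u_t=u_{xx}+u-u\,n(u),\tag{1}$$

with $n(u)=u^2$. Our proofs hold for any $n\in C^2[0,\infty)$ with $n(0)=0$, $n(1)=1$ and $n'>0$ on $(0,\infty)$.

Fix a level $a\in(0,1)$, and let $U(x-2t)$ be the critical front, with $U(0)=a$. We use the standard facts that $U'<0$, $U(-\infty)=1$, and that $h(y)=e^yU(y)$ satisfies

$$h''=n(U)h,\qquad 0<h'\nearrow\kappa<\infty\quad(y\to\infty).$$

For fixed steep initial data, the velocity law used by KSvS is

$$v(t)=2-\frac3{2t}+\frac{3\sqrt\pi}{2t^{3/2}}+\cdots.\tag{2}$$

### B. Dependence on the end forcing

Fix $M\ge1$. A *run* is a solution of (1) in $x>0$, $t>0$, with $0\le u\le M$ and $u(0,x)=0$. Nothing else is assumed at the wall $x=0$. Runs thus include every bounded nonnegative heater history, and all initial data between 0 and $M$ supported in $x\le0$. For $n=u^2$ the strength of the heater is immaterial: $u\le\coth(x/\sqrt2)$, so $M=2$ suffices after moving the origin by one unit.

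Let $X(t)$ be the rightmost point $x>0$ where $u=a$, when there is one. The velocity is $v=X'$, and the *lag* is

$$\ell(t)=2t-X(t).$$

Comparison with the linear equation gives

$$u\le Me^{t-x^2/4t}\le Me^{2t-x},\tag{3}$$

so $\ell\ge-\ln(M/a)$.

For a finite positive measure $\nu\neq0$ on $[0,L]$, define

$$P_\nu(s)=\frac1{(4\pi s)^{3/2}}\int e^{-\zeta^2/4s}\,d\nu(\zeta),\qquad
\Gamma_\nu(s)=\frac{P_\nu'(s)}{P_\nu(s)}=-\frac3{2s}+\frac{\langle\zeta^2\rangle_s}{4s^2}.\tag{4}$$

The average is taken with weight $e^{-\zeta^2/4s}d\nu$.

**Theorem 1 (all relaxation laws).** *Take any sequence of runs and numbers $R\to\infty$ such that $X(R^2)$ exists and $\ell(R^2)/R\to L<\infty$. Along a subsequence there is a measure $\nu\ne0$ on $[0,L]$ such that, locally uniformly in $s>0$, $X$ exists and is $C^1$ at $t=R^2s$, and*

$$R^2\,[\,v(R^2s)-2\,]\to\Gamma_\nu(s).\tag{5}$$

*Conversely, every pair $(L,\nu)$ arises in this way.*

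Setting $s=1$ and using $0\le\langle\zeta^2\rangle\le L^2$, we obtain the next result by arguing along subsequences.

**Theorem 2 (velocity and lag).** *Fix $L_0$. As $t\to\infty$, uniformly over all runs with $\ell(t)\le L_0\sqrt t$, the position $X$ is $C^1$ near $t$ and*

$$2-\frac3{2t}-o(t^{-1})\;\le\;v(t)\;\le\;2-\frac3{2t}+\frac{\ell(t)^2}{4t^2}+o(t^{-1}).\tag{6}$$

*Both bounds are sharp, being attained by point masses at $0$ and at $L$.*

In particular, a front moving at speed 2 or more must have $\ell\ge(1-o(1))\sqrt{6t}$. Every fixed nonzero run has $\ell=O(\ln t)$ (Section III C), and so follows the first two terms of (2).

### C. The shortest relaxation time

Let $T(\delta)$ be the infimum of the times $T$ for which some run has a differentiable front with

$$|v(t)-2|\le\delta\quad\text{for all }t\ge T.$$

Define $T_-(\delta)$ in the same way with the weaker requirement $v\ge2-\delta$. The clock starts when the cell becomes unstable, so these times include the whole preparation. Put

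$$\Lambda=\inf_{\nu\text{ on }[0,1]}\ \sup_{s>0}|\Gamma_\nu(s)|.\tag{7}$$

**Theorem 3 (main result).** *As $\delta\to0$,*

$$T(\delta)\sim\frac12\sqrt{\frac\Lambda\delta},\qquad T_-(\delta)\sim\frac3{4\sqrt\delta},\qquad\text{and}\qquad\frac94\le\Lambda<4.9.\tag{8}$$

Both constants are independent of $n$, $a$ and $M$. For any fixed nonzero run, the corresponding times are asymptotic to $3/(2\delta)$.

## III. Derivation of the relaxation law

We work in a frame $y=x-2t+\ell_0$ with constant $\ell_0=O(R)$, and write $s=t/R^2$. For $s$ bounded away from zero, the wall lies at a distance of order $R^2$ behind $y=0$. The function $w=e^yu$ satisfies

$$w_t=w_{yy}-n(u)w,\qquad 0\le w\le Me^y.\tag{9}$$

The stationary solutions $h_Y(y)=e^yU(y-Y)$ behave as $\kappa e^Yy$ for large $y$.

Three quantities obey linear equations of the form

$$d_t=d_{yy}-Vd.\tag{10}$$

For $d=w-h_Y$, the potential is a difference quotient of $u\,n(u)$, so $V\ge n(U(y-Y))$. For $z=w_t$ and $\rho=w-w_y=-e^yu_y$, it is $V=n(u)+un'(u)\ge n(u)$. At the front,

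$$v-2=z/\rho.\tag{11}$$

We freely use the maximum principle, interior estimates and Harnack's inequality [14]. The last applies on the unit scale everywhere, and on the scale $R$ wherever $n(u)\le R^{-2}$. Constants $c,C>0$ may depend on the range of $s$, but never on $R$.

### A. The front as an absorbing wall

The first lemma transfers a sign from the leading edge to the front.

**Lemma 1.** *Let $d$ solve (10) for $|y|\le\theta_0R$ and $s_1\le s\le s_2$, with $V\ge0$, and $V\ge V_0>0$ for $|y|\le1$. Suppose that, for all these times:*

*(a) $\int_{|y|\le\theta_0R}(1+|y|)\,d_+\,dy\le CR^3$;*

*(b) $d\le CR^2e^y$ for $y\le0$;*

*(c) for each small $\theta>0$, $d(t,\theta R)\le0$ once $R$ is large.*

*Then $d_+\to0$ as $R\to\infty$, uniformly for bounded $y$ and for $s$ in compact subsets of $(s_1,s_2]$.*

*Proof.* Let $I$ be the indicator function of $[-1,1]$, and $Q_t$ the semigroup of $\partial_y^2-V_0I$ on the line. We first show that

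$$Q_t1\le C(1+|y|)/\sqrt t.\tag{12}$$

Let $\psi>0$ be the even solution of $\psi''=\frac12V_0I\psi$ with $\psi'=1$ for $y\ge1$. Put $\Phi(p)=\operatorname{erf}(p/2)$ and $p=\psi/\sqrt t$. Then

$$(\partial_t-\partial_y^2+V_0I)\,\Phi(p)=-\frac p{2t}\Phi'(p)\,(1-\psi'^2)+V_0I\left(\Phi-\tfrac12p\Phi'\right).$$

This vanishes for $|y|>1$. For $|y|<1$ and $t\ge1/V_0$ it is at least $V_0(\Phi-p\Phi')\ge0$, by concavity of $\Phi$. At $t=1/V_0$, the function $\Phi(p)$ has a positive lower bound. Comparison gives (12).

Now impose zero boundary values at $y=\pm H$. Evolve data $D\ge0$ for a time $t\ge4H^2$, in four stages.

1. After a time $H^2$, the $L^1$ norm is at most $CH^{-1}\int(1+|y|)D$, by (12) and the symmetry of $Q_t$.
2. After another $H^2$, the maximum is at most $C/H$ times this, by the free heat kernel.
3. During a time $t-3H^2$, the maximum is reduced by a factor $Ce^{-ct/H^2}$, by comparison with $\cos(\pi y/4H)$.
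4. During the last $H^2$, (12) supplies a factor $C(1+|y|)/H$.

The result is at most $C(1+|y|)H^{-3}e^{-ct/H^2}\int(1+|y|)D$. Take $H=\theta R$ and $D=d_+(s_1R^2,\cdot)$. By (a)–(c) and the maximum principle,

$$d(R^2s,y)\le CR^2e^{-\theta R}+C(1+|y|)\,\theta^{-3}e^{-c(s-s_1)/\theta^2}.$$

Let $R\to\infty$ and then $\theta\to0$. ∎

### B. Matching to the leading edge

**Lemma 2.** *Suppose that for every $s_0>0$ there is $C$ such that, for large $R$,*

$$w\le C(1+y_+)\quad\text{for }t\ge s_0R^2.\tag{13}$$

*Along a subsequence, $w(R^2s,Rr)/R$ converges locally uniformly in $s,r>0$ to a solution $W$ of the heat equation with $W(s,0)=0$. If $W\equiv0$, then $u\to0$ locally uniformly in $(s,y)$. Otherwise $P(s)=W_r(s,0)>0$. In that case, locally uniformly in $s$, the position $X$ exists and is $C^1$, and*

$$X-2t+\ell_0\to\ln\frac{P(s)}\kappa,\qquad R^2(v-2)\to\frac{P'(s)}{P(s)}.$$

*Proof.* By (13), $u\le C(1+y)e^{-y}$ for $y\ge0$. Unit-scale estimates give the same decay for the derivatives of $u$. The absorption term in (9) is therefore exponentially small for $r$ bounded away from zero. Interior estimates yield a subsequential limit $W$, with convergence of $W_s$ and $W_r$ as well.

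We have $0\le W\le Cr$, so $W$ extends to a smooth odd solution. By uniqueness, the strong maximum principle and Hopf's lemma, either $W\equiv0$ or $P>0$ for all $s$.

*Position.* Fix $s_*$, and choose $Y$ with $\kappa e^Y>P(s_*)$. For $d=w-h_Y$,

$$d(R^2s,\theta R)/R\to\theta\,[P(s)-\kappa e^Y+O(\theta^2)].$$

This is negative for small $\theta$ and $s$ near $s_*$. Conditions (a) and (b) follow from (13) and (9). Lemma 1 gives $u\le U(y-Y)+o(1)$. If $W\equiv0$, we let $Y\to-\infty$ and are done.

Otherwise, the same argument for $-d$ gives the reverse inequality when $\kappa e^Y<P(s_*)$. Hence

$$u(R^2s,y)\to U\big(y-\ln[P(s)/\kappa]\big)$$

locally uniformly. Interior estimates give convergence of $u_y$ too. Since $u$ is uniformly small for large $y$, the rightmost crossing of the level $a$ is transversal and converges as stated. At this crossing $\rho$ has a positive limit.

*Velocity.* For a small $\theta_0$ and $|y|\le\theta_0R$, we claim that

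$$|z|\le\frac C{1+|y|},\qquad|\rho|\le C(1+|y|).\tag{14}$$

For $y\le2$, unit-scale estimates for $u$ give $|z|+|\rho|\le Ce^y$. For $y>2$, apply the interior Schauder estimate in a parabolic cylinder of radius $y/2$. There $w\le Cy$, while $n(u)w$ and its Hölder norm are at most $Cy^2e^{-y/2}$. This gives $|w_t|\le C/y$ and $|w_y|\le C$, proving (14).

Choose a constant $q>P'(s_*)/P(s_*)$, and set $d=R^2z-q\rho$. This solves (10), with $V\ge V_0>0$ on $|y|\le1$ by the convergence just proved. The bounds on $z$ and $\rho$ give (a) and (b). Moreover,

$$d(R^2s,\theta R)/R\to W_s-qW=\theta\,[P'(s)-qP(s)+O(\theta^2)],$$

which gives (c) for $s$ near $s_*$. Thus $R^2z\le q\rho+o(1)$ at the front. The reverse inequality holds when $q<P'(s_*)/P(s_*)$. Equation (11) completes the proof. ∎

### C. Bounds for arbitrary forcing

To prove Theorem 1, we must deduce (13) from the position of the front at a single time. Take $\ell_0=\ell(R^2)$, so that

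$$u(R^2,0)=a,\qquad u(R^2,y)<a\quad(y>0).\tag{15}$$

Put $K=L+2$. By (3), $u\le Me^{-(y-\ell_0)}$, which is exponentially small for $y\ge(K-1)R$.

For times of order $R^2$, the Dirichlet heat kernel of the half line satisfies

$$G(t,y,y')\le\frac{Cy'}{R^2},\qquad G(t,y,y')\ge\frac{c\,yy'}{R^3},\tag{16}$$

the second bound holding for $y,y'=O(R)$.

*Step 1: a polynomial bound.* Choose $a'\in(a,1)$ and $k,\gamma>0$ with $k^2+\gamma=1-n(a')$. Set $C_0=7/\gamma$ and $b=(2C_0+1)\ln R$. We claim that, for large $R$,

$$w\le Me^b\quad\text{for }y\le KR\text{ and }s\text{ in compact subsets of }(0,1).\tag{17}$$

Suppose this fails at $(t_0,y_0)$. Then $y_0>b$, and Harnack's inequality gives $w(t_0+1,\cdot)\ge ce^b$ on $[y_0,y_0+1]$.

Let $\underline w$ solve the heat equation on $y>b-1$, with zero boundary value and data $cR^{-3}e^b\,1_{[y_0,y_0+1]}$ at time $t_0+1$. Since $e^{-y}\underline w\le CR^{-3}$, the function $e^{-(t-t_0)/R^2}\underline w$ is a subsolution of (9). By (16), at time $t_1=R^2-C_0\ln R$,

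$$u\ge cR^{-6}\quad\text{on }b\le y\le b+\pi/k.$$

Let $x_1$ be the midpoint of this interval in the laboratory frame. On $|x-x_1|<\pi/2k$, the function

$$\min\{a',\,cR^{-6}e^{\gamma(t-t_1)}\}\cos k(x-x_1)$$

is a subsolution of (1). Hence $u\ge a'$ at $x_1$ at time $R^2$. This point then has $y>b-2C_0\ln R>0$, which contradicts (15) and proves (17).

The same two subsolutions, started from any interval where $u>0$, show that $\ell(t)=O(\ln t)$ for each fixed nonzero run.

*Step 2: control by one value.* Let $m=w(R^2/2,KR)$ and $S(t)=\sup_yw(t,y)$.

In $y>(K-1)R$, extend $w$ by zero to negative times. The extension is a nonnegative solution with negligible absorption. Harnack's inequality gives $w(t,KR)\le Cm$ for $t\le R^2/4$. By the maximum principle,

$$w\le Cm\quad\text{for }y\ge KR,\ t\le R^2/4.\tag{18}$$

Put $b'=b+4\ln R$. By (17) and (3), $u\le R^{-3}$ for $y\ge b'$ when $s$ lies in a compact subset of $(0,1)$. Comparison with the Dirichlet problem on $y>b'$ gives

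$$R^{-2}\int_{b'}^{KR}(y-b')\,w(t,y)\,dy\le Cm,\qquad s_0R^2\le t\le R^2/4.\tag{19}$$

On the other hand, $w$ is a subsolution of the heat equation on $y>0$, and $w\le M$ for $y\le0$. For $t'-t$ of order $R^2$,

$$w(t',y)\le M+\int_0^\infty G(t'-t,y,y')\,w(t,y')\,dy'.$$

Split the integral at $2b'$ and $KR$. Using (16), (19) and (18) on the three pieces, we find

$$S(t')\le C(1+m)+C\,\frac{\ln^2R}{R^2}\,S(t).$$

By (17) and (18), $S$ is initially at most $Me^b+Cm$, and $e^b$ is a fixed power of $R$. A fixed number of iterations, which fit into any fixed interval of $s$ in $(0,1/4)$, therefore gives $S\le C(1+m)$. The maximum principle preserves this bound at later times. Comparison with an error function on $y>0$ then gives, for every $s_0>0$,

$$w\le C(1+m),\qquad w\le M+C(1+m)\,y_+/R\qquad(t\ge s_0R^2).\tag{20}$$

*Step 3: $m=O(R)$.* Suppose $m/R\to\infty$ along a subsequence. By (17) and (20), $w$ is polynomially bounded, so absorption is negligible for $y\ge\theta R/2$. Harnack's inequality gives $w(t,\theta R)\ge c_\theta m$ for $3/4\le s\le1$.

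Lemma 1 now applies to $d=h_Y-w$ for every fixed $Y$, because $d_+\le h_Y$. It yields $a\ge U(-Y)$, which is false for large $Y$. Hence $m=O(R)$, and (20) is the required bound (13).

*Step 4: the measure.* Lemma 2 applies, and $W\not\equiv0$ by (15). The function $W/r$ is a smooth nonnegative radial solution of the heat equation in $\mathbb R^3$. By Widder's theorem [15], every nonnegative solution on $(0,\infty)\times\mathbb R^3$ is the heat evolution of a unique nonnegative Radon measure, its initial trace. Let $\nu$ be the distribution of the radius under this measure. Then $P=P_\nu$.

It remains to locate the support. In any region $r>L+\theta$, absorption is exponentially small at all times, by (3). Extend $w$ by zero to negative times there. Harnack's inequality and $m=O(R)$ bound $w/R$ locally across $s=0$, so the convergence is locally uniform across $s=0$. Thus $W(0,r)=0$ for $r>L$, and $\nu$ is supported in $[0,L]$.

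This proves the direct part of Theorem 1. The converse is proved in the next section.

## IV. Relaxation with optimal forcing

### A. Prepared runs

Call a smooth function $\chi\ge0$ *admissible* if $\chi=1$ on $(-\infty,\sigma]$ for some $\sigma>0$, and $\chi=0$ on $[1,\infty)$. Use the frame $y=x-2t+R$, and solve (1) on the whole line with

$$u(0,y)=U(y)\,\chi(y/R).$$

These data vanish for $x\ge0$ and lie in $[0,1]$ for large $R$. The restriction to $x>0$ is therefore a run, whose end forcing is the trace $u(t,0)$. We write $P_\chi$ and $\Gamma_\chi$ for the functions (4) with $d\nu=4\pi\zeta^2\chi(\zeta)\,d\zeta$. There are three time ranges to consider.

*Times of order $R^2$.* The function $(\max\chi)\,h$ is a supersolution of (9), so (13) holds down to $t=0$. Every limit $W$ then solves the Dirichlet problem with initial value $\kappa r\chi(r)$. Lemma 2 gives, locally uniformly in $s>0$,

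$$\ell(R^2s)=R+O(1),\qquad R^2[v(R^2s)-2]\to\Gamma_\chi(s).\tag{21}$$

Up to constant factors, the measures $\zeta^2\chi\,d\zeta$ are weakly dense among positive measures on $[0,1]$. A diagonal sequence and a rescaling of $R$ prove the converse in Theorem 1 for $L>0$. For $L=0$, any fixed nonzero run will do.

*Early times.* Put $E(t)=e^{-\sigma^2R^2/16t}$. We show that, for some $s_0>0$,

$$X(t)>0,\qquad|v(t)-2|\le\frac C{R^2}\,E(t),\qquad\frac R2+1\le t\le s_0R^2.\tag{22}$$

Initially, $w-h$ vanishes for $y\le\sigma R$ and is bounded by $Cy$ beyond. Also,

$$z(0,y)=\frac{2h'\chi'}R+\frac{h\chi''}{R^2}+h\chi\,[n(U)-n(U\chi)]$$

is supported in $[\sigma R,R]$ and is $O(1/R)$. Both functions solve (10) with $V\ge0$. Comparison with the free heat equation gives, at $y=\sigma R/2$ and for $t\le R^2$,

$$|w-h|\le CRE,\qquad|z|\le CE/R.$$

The function $h$ is a supersolution of the equation for $w-h$, and $h(\sigma R/2)\ge cR$. Since $E$ increases with $t$,

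$$|w-h|\le CE\,h\quad\text{for }y\le\sigma R/2.\tag{23}$$

For small $s_0$ this implies $w(t,\sigma R/2)\ge cR$. The function $w$ is a supersolution of the equation for $z$, so

$$|z|\le CR^{-2}E\,w\quad\text{for }y\le\sigma R/2.$$

By (23), interior estimates and the bound $u\le(\max\chi)U$, the front lies in $|y|<1$, and $\rho\ge c$ there. It is therefore inside the cell for $t\ge R/2+1$, and (11) gives (22).

*Late times.* At $t=4R^2$ we have $\ell<\sqrt t$, by (21). As long as $\ell\le\sqrt t$, Theorem 2 shows that $X$ is $C^1$ with $|\ell'|\le2/t$. This is less than the growth rate of $\sqrt t$, so the inequality $\ell<\sqrt t$ persists. Hence

$$|v-2|\le\frac2t\le\frac1{2R^2},\qquad t\ge4R^2.\tag{24}$$

### B. Choice of the ramp

We first bound $\Lambda$. For every $\nu$ on $[0,1]$, formula (4) gives

$$\Gamma_\nu(1/3)\le-\tfrac92+\tfrac94=-\tfrac94,\tag{25}$$

so $\Lambda\ge9/4$. For $d\nu=\zeta^2d\zeta$ and $p=1/4s$,

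$$|\Gamma_\nu|=\frac{2p^{5/2}e^{-p}}{\int_0^{\sqrt p}r^2e^{-r^2}dr}=\frac6{p^{-1}+\frac25+\frac4{35}p+\frac8{315}p^2+\cdots},$$

where all omitted terms are positive. Since $p^2\ge4p-4$, the denominator is at least

$$\frac1p+\frac{68}{315}p+\frac{94}{315}\ \ge\ 2\sqrt{\frac{68}{315}}+\frac{94}{315}\ >\ 1.227.$$

Thus $\Lambda<4.9$.

**Lemma 3.** *(i) If $\Lambda'>\Lambda$, some admissible $\chi$ has $\sup|\Gamma_\chi|<\Lambda'$.*

*(ii) If $\Lambda'>9/4$, some admissible $\chi$ has $\inf\Gamma_\chi>-\Lambda'$.*

*Proof.* Regard $\nu$ and $\chi$ as radial objects in $\mathbb R^3$. Then $P_\chi=(e^{s\Delta}\chi)(0)$ and $P_\chi'=(e^{s\Delta}\Delta\chi)(0)$.

(i) Choose $\nu$ and $\alpha>0$ with $\sup|\Gamma_\nu|<\Lambda''=\Lambda'/(1+\alpha)^2$. Since $\ln P_\nu$ is Lipschitz, $P_\nu\ge c(1+s)^{-3/2}$.

Let $\chi_1$ be $e^{s_1\Delta}\nu$ times a smooth cutoff that equals 1 up to radius $1+\alpha/2$ and vanishes beyond $1+\alpha$. The discarded part and its Laplacian tend to zero in $L^1\cap L^\infty$ as $s_1\to0$. They change $P$ and $P'$ by $o(1)(1+s)^{-3/2}$. Hence $\sup|\Gamma_{\chi_1}|<\Lambda''$ for small $s_1$.

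Next we flatten $\chi_1$ near the origin. Take a radial cutoff $\beta$ with values in $[0,1]$, equal to 1 near the origin and supported within radius $\alpha'$. By letting it vary slowly in $\ln\zeta$, we arrange that $|\zeta\beta'|+|\zeta^2\beta''|\le\alpha'$. Set

$$\chi_2=(1-\beta)\chi_1+\beta\chi_1(0).$$

Since $\chi_1$ is smooth and radial,

$$\chi_2=\chi_1+O(\alpha'^2),\qquad\Delta\chi_2=(1-\beta)\Delta\chi_1+O(\alpha').$$

It follows that

$$|\Gamma_{\chi_2}(s)|\le\frac{(e^{s\Delta}|\Delta\chi_1|)(0)+O(\alpha')}{P_{\chi_1}(s)-O(\alpha'^2)}.$$

As $s,\alpha'\to0$, the right side tends to $|\Gamma_{\chi_1}(0+)|<\Lambda''$. This controls $s\le s_2$ for some fixed $s_2>0$. For $s\ge s_2$, flattening changes $P$ and $P'$ only by $O(\alpha'^3s^{-3/2})$. So $\sup|\Gamma_{\chi_2}|<\Lambda''$ for small $\alpha'$.

Finally, divide by $\chi_1(0)$ and contract lengths by $1+\alpha$. This gives an admissible function and multiplies $\sup|\Gamma|$ by $(1+\alpha)^2$.

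(ii) Take $\chi=\chi_0+B\chi_*$, where $\chi_0$ is admissible and $\chi_*\ge0$ is a bump in $(1-\alpha,1)$. By (4),

$$\Gamma_{\chi_*}\ge-\frac3{2s}+\frac{(1-\alpha)^2}{4s^2}\ge-\frac9{4(1-\alpha)^2}.$$

The function $\Gamma_\chi$ is the average of $\Gamma_{\chi_0}$ and $\Gamma_{\chi_*}$ with weights $P_{\chi_0}$ and $BP_{\chi_*}$. Now $\Gamma_{\chi_0}$ is bounded and tends to zero as $s\to0$. For $s$ bounded away from zero, its relative weight tends uniformly to zero as $B\to\infty$. Take $\alpha$ small and then $B$ large. ∎

### C. Proof of Theorem 3

*No forcing is faster.* Suppose $T(\delta)<T=c_0/\sqrt\delta$ along a sequence $\delta\to0$. Choose corresponding runs and put $R=2T$, so that $\delta R^2=4c_0^2$.

Since $X(T)>0$, we have $\ell(T)<R$. Since $\ell'\le\delta$ afterwards, $\ell(R^2)\le R+4c_0^2$. Theorem 1 therefore supplies a measure on $[0,1]$ with $|\Gamma_\nu(s)|\le4c_0^2$ for all $s>0$. Hence $c_0\ge\frac12\sqrt\Lambda$.

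For $T_-$, the same argument gives $\Gamma_\nu\ge-4c_0^2$. By (25), $c_0\ge3/4$.

*The bounds are attained.* Given $\Lambda'>\Lambda$, take $\chi$ from Lemma 3(i) and put $R=\sqrt{\Lambda'/\delta}$. Choose $s_0$ so small that the bound in (22) is below $\Lambda'/R^2$. For small $\delta$, the estimates (22), (21) and (24) then give

$$|v-2|\le\Lambda'/R^2=\delta\quad\text{for all }t\ge R/2+1.$$

Thus $T(\delta)\le\frac12\sqrt{\Lambda'/\delta}+1$. Let $\Lambda'\downarrow\Lambda$. Using Lemma 3(ii) in the same way gives the result for $T_-$. ∎

## V. Consequences for the Rayleigh–Bénard fronts

The theorems are asymptotic. The numbers below are values of their leading terms, and are not rigorous bounds at the scaled times 3–4 reached by FS.

*(i)* Let $\bar v$ be the mean speed of the front since the cell became unstable, with distance measured from the heated wall. Let $v^*$ be the asymptotic speed in laboratory units. In terms of the scaled time $t$, and up to $o(1/t)$, inequality (6) reads

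$$1-\frac3{4t}\le\frac v{v^*}\le1-\frac3{4t}+\frac12\Big(1-\frac{\bar v}{v^*}\Big)^2.$$

This constrains $v^*$ without knowledge of $\xi_0$ or of the heater history. When $\ell\ll\sqrt t$, the deficit assumed by KSvS is unavoidable.

*(ii)* The original reading $v=v^*$ requires $\bar v/v\le1-\sqrt{3/2t}$, which is about $0.35$ at $t=3.5$. Special initial conditions of one sign would thus reveal themselves through a front that appears very late.

*(iii)* An accuracy of 1% corresponds to $\delta=0.02$. The fixed-forcing law then gives $t=75$, whereas (8) gives a time between 5 and 8.

*(iv)* If accuracy is needed only during a limited window, one can do much better. By (22), a preparation time $T$ gives a velocity error $O(e^{-cT})$ throughout $T\le t\le2T$.

*(v)* By (23), the last part of the optimal ramp is close to $u(t,0)=U(R-2t)$. Before saturation this is approximately $\kappa(R-2t)e^{2t-R}$, an exponential ramp at twice the linear growth rate. Its timing involves $\tau_0/\epsilon$ but not $\xi_0$, the quantity that KSvS called into question.

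## VI. Conclusion

For an end-driven pulled front, the time $3/(2\delta)$ describes each fixed forcing, but it is not a limit on what an experiment can achieve. With nonnegative forcing the true limit is $\frac12\sqrt{\Lambda/\delta}$, or $3/(4\sqrt\delta)$ if overshoot is allowed. The price of the faster relaxation is a lag, and (6) gives the sharp relation between the two.

We have not found $\Lambda$ in closed form. Bulk noise is not included, and the lower bounds use positivity, so forcing that changes sign or phase remains open. An experiment with an exponentially ramped end heater could test the predicted gain and measure $v^*$ directly.
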